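# HIDDEN SYMMETRIES: OBSTRUCTIONS, RIGIDITY AND AN EXCEPTIONAL MHO-ALGEBRA

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mho-algebras $\mho(\mathfrak{sl}_2,\pi_n)$ are classified for all $n\ge2$ and for structural functions of any degree. Apart from the semidirect products there is exactly one, up to rescaling. It has $n=2$ and cubic structural functions, and it is the borderline exception to a linearization theorem valid over any finite-dimensional Lie algebra. Both hypotheses of Juriev's *Topics in hidden symmetries* are refuted. His existence and uniqueness theorem for mho-algebras is corrected and then proved for every integer spin $n\ge2$.

## INTRODUCTION

The inverse problem of representation theory asks which abstract algebra stands behind a given family of operators. For tensor operators in Verma modules over $\mathfrak{sl}_2$, Juriev [1,2] looked for an algebra with the Poincaré–Birkhoff–Witt (PBW) property. Two results are stated in [1]:

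- the operators of spins $2$ and $3$ are set free by a unique homogeneous quadratic algebra;
- for $n=1,2,3$ the operators of spin $n$ are set free, in all generic Verma modules at once, by a unique mho-algebra of degree $n-1$.

Hypotheses 1 and 2 of [1] extend these statements to higher spins.

Topic One shows that the quadratic algebra does not exist for any pair of spins $n,n+1$ with $n\ge2$, including the pair $2,3$. Topic Two proves a linearization theorem for mho-algebras over an arbitrary Lie algebra. Topic Three gives the classification for $\mathfrak{sl}_2$ and constructs the exceptional algebra. The second statement of [1] fails for every $n\ge2$, but it becomes true for every $n\ge2$ once a free term is allowed in the relations. For $n\ge3$ uniqueness then needs no assumption on the degree.

Relations with a free term were introduced in [3]. The opposite extreme, where the commutators consist of the free term alone, was studied for spins $1$ and $2$ by Quesne [4], using Racah recoupling. It also underlies the infinitesimal Hecke algebras of [5]. General PBW conditions for such relations are known; see [6] and the work of Khare cited there. The task here is to solve them.

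The ground field is $\mathbb C$, and $a\circ b=\frac12(ab+ba)$. In $\mathcal U(\mathfrak{sl}_2)$ we have
$$[L_i,L_j]=(i-j)L_{i+j},\qquad e=L_{-1},\qquad C=L_0^2-L_0-L_{-1}L_1 .$$
A *tensor of spin $s$* is a family $X_0,\dots,X_{2s}$ that transforms as the following basis of the $(2s+1)$-dimensional module $\pi_s$:
$$L_{-1}(X_k)=-kX_{k-1},\quad L_0(X_k)=(s-k)X_k,\quad L_1(X_k)=(2s-k)X_{k+1}.$$
These indices are those of [1] increased by $s$. A tensor is determined by its *extreme vector* $X_0$. The transvectants
$$(X,Y)_r=\sum_a(-1)^a\tbinom ra X_aY_{r-a}$$
are again extreme vectors.

The Verma module is $V_h=\mathbb C[z]$, with $e=z$, $L_0=z\partial_z+h$ and $C=h(h-1)$. Let $D^n\subset\mathcal U(\mathfrak{sl}_2)$ be the tensor with $D^n_0=e^n$. Then
$$D^n_1=e^{n-1}\big(L_0+\tfrac{n-1}2\big),\qquad [D^n_1,D^n_0]=ne^{2n-1}.\tag{1}$$
The image $\mathcal A_h$ of $\mathcal U(\mathfrak{sl}_2)$ in $\operatorname{End}(V_h)$ is the direct sum of the spans of the $D^n$, $n\ge0$.

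## TOPIC ONE: THE SEMICUBIC OBSTRUCTION

**Definition 1.**

**A** [1,2]. Let $V\subset\mathcal A_h$ be a finite-dimensional submodule. Let $\mathcal F$ be an algebra on which $\mathfrak{sl}_2$ acts by derivations and which contains the module $V$. It *sets $V$ free* if the Weyl symmetrization $S(V)\to\mathcal F$ is bijective and there is an equivariant epimorphism $\varepsilon:\mathcal F\to\mathcal A_h$.

**B.** The algebra $\mathcal F$ is *quadratic* if $[V,V]\subset V\circ V+V+\mathbb C$. This includes the homogeneous case.

**Theorem 1.** *Let $n\ge2$ and $h\in\mathbb C$. No quadratic algebra sets free the tensor operators of types $\pi_n$ and $\pi_{n+1}$ in $V_h$.*

*Proof of the Theorem.* Suppose that $\mathcal F$ does. Put $m=n+1$ and $\sigma=m+n$, and let $x,y$ be the generating tensors of spins $n,m$. The *depth* of a letter is $m$ minus its weight, so $y_k$ has depth $k$ and $x_k$ has depth $k+1$. Let $\mathcal F_k^d$ be the span of the words of length at most $k$ and weight $km-d$.

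The words of length at most $2$ span a copy of $S^{\le2}(V)$. By the Clebsch–Gordan rule its extreme vectors have the following bases:

- weight $2m-1$: $\;x_0\circ y_0$;
- weight $2m-2$: $\;x_0^2$, $\;P=y_0\circ y_2-y_1^2$, $\;Q=y_0\circ x_1-y_1\circ x_0$;
- weight $2m-3$: $\;T=y_0\circ x_2-2y_1\circ x_1+y_2\circ x_0$, and also $y_0$ if $n=2$.

Among commutative monomials of degree at most $3$ not divisible by $y_0$, none has weight $3m-2$ and four have weight $3m-3$. Since symmetrization is injective,
$$\dim\mathcal F_3^2\ge\dim\mathcal F_2^2,\qquad \dim\mathcal F_3^3\ge\dim\mathcal F_2^3+4.\tag{2}$$

The commutators $[y_1,y_0]$ and $[x_1,x_0]$ are extreme. By the list above and (1), if $\varepsilon$ killed one of $x,y$, it would kill both. After rescaling we may therefore assume that $\varepsilon(x)=D^n$ and $\varepsilon(y)=D^m$.

*Step 1.* Consider the derivation $\nabla u=\frac1m[u,y_0]$, which commutes with the action of $L_{-1}$. Put $G=\nabla x_1$. Applying $\varepsilon$ in weight $2m-1$ gives $\nabla x_0=0$ and $\nabla y_1=y_0x_0$. Acting on these relations by $L_1$, we get
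$$[y_1,x_0]=nG,\qquad \nabla y_2=\tfrac2\sigma(ny_0x_1+my_1x_0).$$
Hence $\nabla G=0$ and $\nabla^2y_2=\frac2\sigma y_0(nG+mx_0^2)$.

Every word in $\mathcal F_3^2$ contains $y_0$. Moving it to the left by $uy_0=y_0u+m\nabla u$, we find $\mathcal F_3^2=y_0\mathcal F_2^2$. By (2), left multiplication by $y_0$ is injective on $\mathcal F_2^2$.

*Step 2.* The vector $H=G-x_0^2$ is extreme, so $H=aP+bQ+cx_0^2$. Step 1 and the identity $y_0\circ u=y_0u+\frac m2\nabla u$ give
$$\nabla P=\tfrac n\sigma\,y_0(2Q+mH),\qquad \nabla Q=y_0H .$$
Thus $\nabla H=0$ implies
$$\tfrac{2na}\sigma Q+\big(\tfrac{mna}\sigma+b\big)H=0 .$$
If $a\neq0$, then $Q$ and $H$ are independent and this is impossible. So $a=0$ and $bH=0$, whence $b=0$. Finally $\varepsilon(H)=0$ gives $c=0$. Therefore
$$\nabla x_1=x_0^2,\qquad [y_1,x_0]=nx_0^2 .$$

*Step 3.* Write $\equiv$ for congruence modulo $y_0\mathcal F_2^3$. We claim that $\mathcal F_3^3/y_0\mathcal F_2^3$ is spanned by
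$$y_1^3,\quad y_1^2x_0,\quad y_1x_0^2,\quad x_0^3,\quad \nabla T.$$
Words in $x_0,y_1$ can be ordered by Step 2. In a word with letters of depths $0,1,2$, moving $y_0$ to the left leaves only words beginning with $y_0$ and words in $x_0,y_1$. There remain the words $uy_0^2\equiv m^2\nabla^2u$ with $u=x_2,y_3$. The vectors
$$\nabla x_2-2x_0x_1,\qquad \nabla y_3-\tfrac3\sigma(ny_0x_2+my_2x_0)$$
are extreme, so they lie in $\mathbb CT+\mathbb Cy_0$. Applying $\nabla$ to them proves the claim.

The vectors $(y,x)_2$ and $[y_2,x_0]-2nx_0x_1$ are also extreme of weight $2m-3$, so $\nabla$ maps them into $\mathbb C\nabla T$. Direct substitution gives
$$\nabla(y,x)_2\equiv-\tfrac{2n}\sigma\,y_1x_0^2,\qquad \nabla\big([y_2,x_0]-2nx_0x_1\big)\equiv-\tfrac{2n^2}\sigma\,x_0^3 .$$
The quotient is therefore spanned by $y_1^3$, $y_1^2x_0$ and $\nabla T$. This contradicts (2). ∎

*Remark.* Theorem 1 and Hypothesis 1 of [1] are thus false, and the algebras whose Koszul property is asked about in Question 1 of [1] do not exist. The obstruction comes from the Jacobi identity for $y_0,x_0,y_2$.

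## TOPIC TWO: LINEARIZATION OF MHO-ALGEBRAS

In this topic $\mathfrak g$ is any finite-dimensional Lie algebra, $\mathcal U=\mathcal U(\mathfrak g)$, and $W$ is a finite-dimensional $\mathfrak g$-module.

**Definition 2.**

**A** [1,3]. An *affine mho-algebra* is an algebra containing $\mathcal U$ as a subalgebra and $W$ as a submodule for the adjoint action, with two properties:

1. Multiplication and Weyl symmetrization identify it with $\mathcal U\otimes S(W)$.
2. For $x,y\in W$ one has $[x,y]=f(x,y)+g(x,y)$, where $f(x,y)\in\mathcal UW$ and $g(x,y)\in\mathcal U$.

It is a *mho-algebra* $\mho(\mathfrak g,W)$ if $g=0$. Its *degree* is the largest degree in $\mathcal U$ of the coefficients of $f$, the structural functions.

**B.** A *shift* replaces each $x\in W$ by $x-\theta(x)$, where $\theta:W\to\mathcal U$ is equivariant.

In [1], property 1 is phrased as an isomorphism of modules; we take the natural one. Give $\mathfrak g$ weight $1$ and $W$ a large weight. Then all commutators lower the weight, and property 1 says that the associated graded algebra is $S(\mathfrak g\oplus W)$. It is therefore preserved by shifts. It is also equivalent to bijectivity of the symmetrization on $S(\mathfrak g\oplus W)$, which Definition 1 requires in any case.

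**Theorem 2.** *Assume that*
$$Z=\{\xi\in W^*:\ a\xi=0\text{ for some nonzero }a\in\mathfrak g\}\ \text{ has codimension at least }3.\tag{$*$}$$

**A.** *Every affine mho-algebra admits a shift after which $\mathbb C\oplus\mathfrak g\oplus W$ is closed under commutators. It is the enveloping algebra of this Lie algebra, with the central generator set equal to $1$.*

**B.** *If $\mathfrak g$ is semisimple and $W^{\mathfrak g}=0$, every mho-algebra has constant structural functions.*

**C.** *If $\mathfrak g$ is simple and $W$ is irreducible, the only mho-algebra is $\mathcal U(\mathfrak g\ltimes W)$, with $[W,W]=0$.*

Condition $(*)$ is mild. Let $d=\dim\mathfrak g$, and let $r$ be the least rank on $W$ of a nonzero element of $\mathfrak g$. The set $Z$ is a union of kernels indexed by $\mathbb P(\mathfrak g)$, so $\operatorname{codim}Z\ge r-d+1$.

For simple $\mathfrak g$, the conjugates of any nonzero element span $\mathfrak g$. Hence $rd\ge\dim W$ for nontrivial irreducible $W$, and $(*)$ holds once $\dim W\ge d(d+2)$. Part C thus covers all but finitely many irreducible modules. For $\mathfrak{sl}_2$ and $\pi_n$ we have $r=2n$, so $(*)$ holds for all $n\ge3$.

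Put $R=S(W)=\mathbb C[W^*]$ and $K^{p,k}=S^p(\mathfrak g)\otimes\Lambda^kW^*\otimes R$. For a basis $a_i$ of $\mathfrak g$, let $X_i\in W^*\otimes W$ be the operator of $a_i$. Define
$$\delta\phi=\sum_i\frac{\partial\phi}{\partial a_i}\wedge X_i .$$
This differential is $R$-linear and equivariant, and it raises the degree in $R$ by one. Complexes of this kind are standard in commutative algebra [8].

**Lemma 1.** *Under $(*)$, the following sequence is exact for every $p\ge1$:*
$$0\to K^{p+2,0}\to K^{p+1,1}\to K^{p,2}\to K^{p-1,3}.$$

*Proof.* At $\xi\notin Z$ the covectors $X_i(\xi)$ are independent. Identifying them with the $da_i$ turns the fibre complex into the polynomial de Rham complex tensored with an exterior algebra. This is exact in positive polynomial degree. So the sequence is exact locally off the closed set $Z$, and in particular at all primes of height at most $2$.

By the acyclicity lemma [7], a complex $0\to F_3\to F_2\to F_1\to F_0$ of finite free modules over a polynomial ring is exact if it is exact at all such primes. ∎

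**Lemma 2.** *If $\mathfrak g$ is semisimple and $E\subset S(\mathfrak g)$ is a submodule with $\{E,E\}=0$, then $\mathfrak g$ acts trivially on $E$.*

*Proof.* Identify $\mathfrak g^*$ with $\mathfrak g$ and fix a Cartan subalgebra $\mathfrak h$. If $P\in E$ has weight $\alpha$, its gradient along $\mathfrak h$ lies in $\mathfrak g_\alpha$. Suppose that this gradient is not identically zero for some root $\alpha$. The reflection in $\alpha$ gives $P'\in E$ of weight $-\alpha$ with the same property. Then
$$\{P,P'\}(\xi)=\langle\xi,[\operatorname{grad}P,\operatorname{grad}P']\rangle\ne0$$
for generic $\xi\in\mathfrak h$, a contradiction.

So all gradients along $\mathfrak h$ lie in $\mathfrak h$. The submodule $\{\mathfrak g,E\}$ then vanishes on $\mathfrak h$ and on its conjugates, and is zero. ∎

*Proof of the Theorem.* A bar denotes the leading symbol with respect to the degree in $\mathcal U$. For $u\in\mathcal U$ of degree $p$ and $w\in W$, the commutator $[u,w]\in\mathcal UW$ has degree at most $p-1$. Its symbol in that degree is $\sum_i(\partial\bar u/\partial a_i)\otimes a_iw$.

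**A.** Let $f$ have degree $p\ge1$. Modulo $\mathcal U+\mathcal UW$, the leading symbol of the Jacobi identity for three elements of $W$ is $\delta\bar f=0$. By Lemma 1, $\bar f=\delta\bar\theta$ for some $\bar\theta\in S^{p+1}(\mathfrak g)\otimes W^*$. There are no nonzero coboundaries of degree $0$ in $R$, so $\bar\theta$ is unique and hence equivariant.

Lift $\bar\theta$ to $\theta:W\to\mathcal U$ by symmetrization. The shift by $\theta$ replaces $f(x,y)$ by
$$f(x,y)-[\theta x,y]-[x,\theta y],$$
which has smaller degree. After finitely many shifts, $f$ takes values in $W$.

Now let $g$ have degree $p\ge2$. The $\mathcal UW$-component of the Jacobi identity is
$$\sum_{\rm cycl}\big(f(f(x,y),w)+[g(x,y),w]\big)=0 .$$
Its symbol in degree $p-1$ is $\delta\bar g=0$. By Lemma 1, $\bar g$ is a coboundary of degree $0$ in $R$, so $\bar g=0$, a contradiction. Thus $g$ takes values in $\mathbb C\oplus\mathfrak g$. The last assertion of A follows from the PBW theorem.

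**B.** Suppose that $f$ has degree $p\ge1$. The total shift $\theta$ constructed in A has degree $p+1$. Since the original algebra has $g=0$, the assignment $W\to0$ defines a homomorphism onto $\mathcal U$. It sends $x-\theta x$ to $-\theta x$. By A, the commutators $[\theta x,\theta y]$ therefore have degree at most $p+1<2p+1$.

Hence $\bar\theta(W)$ is Poisson commutative. Lemma 2 and $W^{\mathfrak g}=0$ give $\bar\theta=0$, a contradiction.

**C.** By B, $W$ is a Lie algebra on which $\mathfrak g$ acts by derivations. Its radical and derived algebra are submodules, so it is abelian or semisimple. In the second case all derivations are inner, and $W\cong\mathfrak g$ as a module. The adjoint module violates $(*)$. ∎

## TOPIC THREE: THE EXCEPTIONAL MHO-ALGEBRA AND THE CLASSIFICATION

Now $\mathfrak g=\mathfrak{sl}_2$. For a tensor $w$ of spin $2$, define tensors $\alpha,\beta$ of spins $3,1$ by
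$$\alpha_0=L_{-1}w_0,\qquad \beta_0=L_{-1}w_2-2L_0w_1+L_1w_0 .$$

**Definition 3.** For $t\in\mathbb C$, the algebra $\mho_t$ is generated by $\mathcal U$ and a tensor $w$ of spin $2$. Its relations are
$$\begin{aligned}
[w_0,w_1]&=t\,(C-6)\circ\alpha_0,\\
[w_0,w_3]-3[w_1,w_2]&=t\Big(\tfrac58\,[C,[C,\beta_0]]-3\,(C-1)\circ\beta_0\Big),
\end{aligned}\tag{3}$$
together with their images under the powers of $\operatorname{ad}L_1$.

The left sides are $(w,w)_1$ and $(w,w)_3$, which generate $\Lambda^2\pi_2=\pi_3\oplus\pi_1$. We have $\mho_0=\mathcal U(\mathfrak{sl}_2\ltimes\pi_2)$. For $t\ne0$, rescaling $w$ identifies $\mho_t$ with $\mho_1$.

**Theorem 3.** *Let $n\ge2$ be an integer.*

**A.** *The mho-algebras $\mho(\mathfrak{sl}_2,\pi_2)$ are exactly the algebras $\mho_t$. For $n\ge3$ the only mho-algebra is $\mathcal U(\mathfrak{sl}_2\ltimes\pi_n)$.*

**B.** *The action of $\mathcal U$ on $V_h$ extends to one of these algebras, with $w$ acting by a nonzero multiple of $D^n$, if and only if $n=2$, $t\ne0$ and $h\in\{-1,-\frac12,\frac32,2\}$.*

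**C.** *Consider affine mho-algebras that set the operators $D^n$ free universally, meaning that $L_i\mapsto L_i$, $w\mapsto D^n$ is a representation in $V_h$ for generic $h$. For $n\ge3$ there is exactly one. For $n=2$ they form a one-parameter family. For every $n\ge2$ exactly one has degree $n-1$, namely*
$$[w_a,w_b]=[D^n_a,w_b]+[w_a,D^n_b]-[D^n_a,D^n_b].\tag{4}$$

We need some recoupling formulas. To a tensor operator $X:V_h\to V_{h+j}$ of spin $s$ attach the numbers
$$\lambda=h-\tfrac12,\qquad \mu=\lambda+\tfrac j2,\qquad \Delta=2j\mu,\qquad \rho_s=\frac{(s^2-j^2)(s^2-4\mu^2)}{4s^2(2s-1)} .$$
Thus $[C,X_k]=\Delta X_k$. Write $\rho=\rho_2=\frac1{12}(4-j^2)(1-\mu^2)$. In a product, one prime marks the data of the left factor and two primes mark those of the right factor.

**Lemma 3.** *For composable tensor operators $X,Y$ of spins $s',s''\ge1$, put $\tau=\frac{\Delta'}{2s'}-\frac{\Delta''}{2s''}-\frac{s'+s''}2$. Then*
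$$e(X,Y)_1=\tau X_0Y_0,\qquad e^2(X,Y)_2=\big(\tau(\tau+1)+\rho'_{s'}+\rho''_{s''}\big)X_0Y_0 .$$
*If $s'=s''=2$, then also*
$$e^3(X,Y)_3=\Big((\tau+1)\big(\tau(\tau+2)+3\rho'+3\rho''\big)+\tfrac12(\Delta'\rho'-\Delta''\rho'')\Big)X_0Y_0 .$$

*Proof.* Put $\nu=L_0-\frac12$, so that $eL_1=\nu^2-\lambda^2$ on $V_h$. Expanding $[C,X_k]$ gives
$$(2s-k)\,eX_{k+1}=X_k\big((s-k)(2\nu+s-k)-\Delta\big)+kX_{k-1}L_1 .$$
With $u=\nu+\frac s2-\frac\Delta{2s}$, this yields
$$eX_1=X_0u,\qquad e^2X_2=X_0\big(u(u-1)+\rho_s\big),$$
and, for $s=2$,
$$e^3X_3=X_0\big(u(u-1)(u-2)+(3u-3-\tfrac12\Delta)\rho\big).$$
Substitute these into the transvectants, using $u'Y_b=Y_b(u''-\tau-b)$ and $eX_0=X_0e$. ∎

*Proof of the Theorem.* For $n\ge3$, part A is Theorem 2C. Steps 1–3 prove that $\mho_1$ is a mho-algebra, and Step 4 completes part A.

*Step 1: two Jacobi identities.* Work in $T(W)\rtimes\mathcal U$ with $W=\pi_2$. Let $A,B$ be the tensors whose extreme vectors are the right sides of (3) for $t=1$. The relations read $[w_a,w_b]=F_{ab}$, where in particular
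$$F_{01}=A_0,\quad F_{02}=2A_1,\quad F_{03}=3A_2+\tfrac25B_0,\quad F_{12}=A_2-\tfrac15B_0,$$
$$F_{04}=4A_3+\tfrac85B_1,\quad F_{14}=3A_4+\tfrac25B_2,\quad F_{23}=A_4-\tfrac15B_2 .$$
Let $\mathcal R$ be the right $\mathcal U$-span of the elements $[w_a,w_b]-F_{ab}$. By equivariance it is a bimodule.

Apply the diamond lemma [9], ordering words by the number of letters $w$, then by length, then lexicographically. The overlaps containing some $L_i$ are resolved by the Lie relations and equivariance. So the PBW property holds provided that all the elements
$$[abc]=[F_{ab},w_c]+[F_{bc},w_a]+[F_{ca},w_b]$$
lie in $\mathcal R$ (cf. [6]). Since $\Lambda^3\pi_2=\pi_3\oplus\pi_1$, it is enough to check the two extreme vectors
$$\begin{aligned}
I&=[012]=(A,w)_2-(w,A)_2-\tfrac15[B_0,w_0],\\
J&=[014]-2[023]=(A,w)_4-(w,A)_4+\tfrac45\big((B,w)_2-(w,B)_2\big),
\end{aligned}$$
of spins $3$ and $1$.

*Step 2: reduction to scalars.* Take $2h\notin\mathbb Z$ and consider the induced module $T(W)\otimes V_h$. Here $W\otimes V_h=\bigoplus_{|j|\le2}V_{h+j}$. Lemma 3, applied to $\beta_0=(L,w)_2$, gives $e\beta_0=4\rho w_0$ on the component $V_h\to V_{h+j}$. On the same component $A=\varphi\alpha$ and $B=\psi\beta$, where
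$$\varphi=\mu^2+\tfrac14(j^2-25),\qquad \psi=-3\varphi-15+\tfrac58\Delta^2 .$$

An element quadratic in $w$ splits into components along the *paths* $V_h\to V_{h+j}\to V_{h+j+i}$, denoted $(i,j)$. Put $N=i+j$ and $M=\lambda+N/2$. Then
$$\mu'=M+\tfrac j2,\qquad \mu''=M-\tfrac i2,\qquad \varphi'-\varphi''=NM .$$
If $X$ is extreme of spin $s$ and $e^{4-s}X=c\,w_0w_0$ along a path, call $c$ the *value* of $X$ there. Components with $|N|>s$ vanish. Denote the values of $(w,w)_1$ and $(w,w)_3$ by $\tau$ and $\Theta$.

For $X=I,J$ and each $N$ with $|N|\le s$, we shall find $a,b$ depending only on $N,M$ such that

- (i) the value of $X$ is $a\tau+b\Theta$ on every path with $i+j=N$;
- (ii) if $|N|\le2$, then $a\varphi+4b\rho\psi=0$ at $(j,\mu)=(N,M)$.

This suffices. Indeed, the quotient $(W\oplus W^{\otimes2})\mathcal U/\mathcal R$ is the free right module $(W\oplus S^2W)\otimes\mathcal U$. By (i) and (ii), the $N$-th component of $e^{4-s}X$ equals that of
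$$a\,e\big((w,w)_1-A_0\big)+b\,e^3\big((w,w)_3-B_0\big)\in\mathcal R .$$
Different $N$ correspond to different eigenvalues of $C$. Hence $e^{4-s}X$ induces the zero map $V_h\to(W\oplus S^2W)\otimes V_h$. So does $X$, since $e$ is injective on the target. The annihilators of these Verma modules intersect in zero, and therefore $X\in\mathcal R$.

*Step 3: the values.* By Lemma 3, the values of $(\alpha,w)_2$ and $(w,\alpha)_2$ are $\Gamma-\frac{12}5\rho'$ and $\Gamma-\frac{12}5\rho''$, where
$$\Gamma=\tfrac1{12}(\Delta'^2-\Delta'\Delta''+\Delta''^2)-\tfrac76(\Delta'-\Delta'')+\tfrac43\Big(4-\big(M+\tfrac{j-i}2\big)^2\Big).$$
Using the letters $I,J$ also for the values, we obtain
$$I=NM\,\Gamma+(12-\tfrac12\Delta'^2)\rho'-(12-\tfrac12\Delta''^2)\rho''.\tag{5}$$

To treat $J$, encode $w_aL_{b-1}w_c$ by the monomial $\mathsf x^a\mathsf y^b\mathsf z^c$, and put $\xi=\mathsf z-\mathsf x$, $\eta=\mathsf z-\mathsf y$. Note that $\alpha_0=w_0e$ and $\beta_0=(w,L)_2$. The vectors $15(\alpha,w)_4$, $(w,\beta)_2$ and $(\beta,w)_2$ become
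$$\xi^2(\xi^2+8\xi\eta+6\eta^2),\qquad \xi^2\eta^2,\qquad \xi^2(\xi-\eta)^2,$$
while $\xi^4$ encodes $e(w,w)_4-4(w,w)_3$. Therefore
$$15(\alpha,w)_4=5e(w,w)_4-20(w,w)_3+10(w,\beta)_2-4(\beta,w)_2 .$$
The same formula holds for $(w,\alpha)_4$ with the last two transvectants interchanged.

The invariant $(w,w)_4$ has components only for $N=0$. It enters $J$ with the factor $NM$, so it drops out. Hence
$$J=-\tfrac43NM\Theta+\varphi'\big(\tfrac23Y-\tfrac4{15}Z\big)-\varphi''\big(\tfrac23Z-\tfrac4{15}Y\big)+\tfrac45(\psi'Z-\psi''Y),\tag{6}$$
where $Y$ and $Z$ are the values of $(w,\beta)_2$ and $(\beta,w)_2$:
$$Y=4\rho''\Big(\big(\tfrac{\Delta'}4-\tfrac{\Delta''}2-1\big)^2-\tfrac14+\rho'+\rho_1''\Big),\qquad
Z=4\rho'\Big(\big(\tfrac{\Delta'}2-\tfrac{\Delta''}4-1\big)^2-\tfrac14+\rho_1'+\rho''\Big).$$

The substitution $(i,j,M)\mapsto(-i,-j,-M)$ preserves all values. The substitution $(i,j,M)\mapsto(j,i,-M)$ preserves $\tau,\Theta$ and changes the signs of $I,J$. In particular $I=J=0$ for $N=0$. Provided that $a,b$ are odd in $M$, only five paths remain. Formula (5) gives:

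| $(i,j)$ | $\Delta'$ | $\Delta''$ | $\rho'$ | $\rho''$ | $\Gamma$ | $I$ |
|---|---|---|---|---|---|---|
| $(2,1)$ | $4M+2$ | $2M-2$ | $0$ | $\frac{M(2-M)}4$ | $\frac{4-M^2}3$ | $-\frac12M(M-2)(M^2-1)$ |
| $(2,0)$ | $4M$ | $0$ | $0$ | $\frac{M(2-M)}3$ | $4-2M$ | $0$ |
| $(1,1)$ | $2M+1$ | $2M-1$ | $\frac{(1-2M)(3+2M)}{16}$ | $\frac{(1+2M)(3-2M)}{16}$ | $\frac{13}4-M^2$ | $0$ |
| $(2,-1)$ | $4M-2$ | $2-2M$ | $0$ | $\frac{M(2-M)}4$ | $(M-2)(M-4)$ | $-\frac12M(M-1)(M-2)(M-3)$ |
| $(1,0)$ | $2M$ | $0$ | $\frac{1-M^2}4$ | $\frac{(1+2M)(3-2M)}{12}$ | $5-M-M^2$ | $\frac12M(M-2)(M^2-1)$ |

On the path $(2,1)$ we have $\tau=\frac12(M-2)$, so for $N=3$ take $a=M(1-M^2)$ and $b=0$. For $N=2$ take $a=b=0$. For $N=1$, Lemma 3 and (6) give:

| $(i,j)$ | $\tau$ | $\Theta$ | $Y$ | $Z$ | $J$ |
|---|---|---|---|---|---|
| $(2,-1)$ | $\frac32(M-2)$ | $(M-1)(M-2)(2M-3)$ | $-2M\Theta$ | $0$ | $-\frac43M(2M+3)(M-3)\Theta$ |
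| $(1,0)$ | $\frac12(M-4)$ | $\frac12(1-M^2)(2M-3)$ | $-\frac23(2M+1)\Theta$ | $\frac23(M-1)\Theta$ | $-\frac83M(2M+3)(M-2)\Theta$ |

In both rows
$$I=\tfrac15M(M^2-1)\,\tau-\tfrac25M\,\Theta,\qquad J=\tfrac83(4M^2-9)\,I,$$
which is (i). At $(j,\mu)=(1,M)$ we have $\varphi=M^2-6$, $\psi=-\frac12\varphi$ and $4\rho=1-M^2$. So
$$\tfrac15M(M^2-1)\varphi-\tfrac25M\cdot4\rho\psi=0,$$
which is (ii). Thus $\mho_1$ is a mho-algebra.

*Step 4: uniqueness.* Let $f\ne0$ define a mho-algebra $\mho(\mathfrak{sl}_2,\pi_2)$ of degree $p$. The Jacobi identity has two components. The component in $\mathcal U\otimes S^2W$ is linear in $f$ and implies $\delta\bar f=0$. The component in $\mathcal U\otimes W$ has the form $q(f,f)=0$, where $q$ is bilinear. The symbol of $q(f,f')$ in degree $\deg f+\deg f'$ is $\sum_{\rm cycl}\bar f'(\bar f(\cdot,\cdot),\cdot)$. In particular, $\bar f$ is a Lie bracket at every point of $\mathfrak g^*$.

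Put $d_j=w_{j+2}$. At the point $L_0=1$, $L_{\pm1}=0$ write $\bar f(d_i,d_j)=c_{ij}d_{i+j}$, with $c_{ij}=0$ outside the range of weights. These numbers determine $\bar f$, because the conjugates of the multiples of this point are dense. The Weyl reflection gives $c_{-i,-j}=(-1)^pc_{ij}$. There remain five constants:
$$a_1=c_{0,1},\quad a_2=c_{0,2},\quad b_1=c_{1,-1},\quad b_2=c_{2,-2},\quad c=c_{2,-1}.$$
At the same point, homogeneity and equivariance give
$$\frac{\partial\bar f(d_i,d_j)}{\partial L_0}=pc_{ij}d_{i+j},$$
$$2\frac{\partial\bar f(d_i,d_j)}{\partial L_{\mp1}}=\big((2\mp i)c_{i\pm1,j}+(2\mp j)c_{i,j\pm1}-(2\mp i\mp j)c_{ij}\big)d_{i+j\pm1}.$$
Take the coefficient of $d_1d_2$ in $\delta\bar f(d_0,d_1,d_2)$, and those of $d_0d_2$ and $d_1^2$ in $\delta\bar f(d_{-1},d_1,d_2)$. Their vanishing reads
$$c=2pa_1-(p+3)a_2,\qquad b_2=-4(p+1)b_1-18a_2,\qquad 6a_1+4b_1+(p-2)c=0.\tag{7}$$

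If $p$ is even, the reflection gives $b_1=b_2=0$. Then (7) gives $a_2=0$ and $(p^2-2p+3)a_1=0$, so $\bar f=0$. Hence $p$ is odd.

The Jacobi identities of $\bar f$ for $(d_2,d_1,d_{-1})$ and $(d_0,d_2,d_{-1})$ are
$$a_2b_1=0,\qquad c\,(a_2-2a_1)=0.\tag{8}$$
If $c=0$, then (7) makes $a_2$ and $b_1$ nonzero multiples of $a_1$, and (8) forces $\bar f=0$. So $c\ne0$. It follows that $a_2=2a_1$, $c=-6a_1$ and $b_1=0$. The last equation of (7) becomes $6a_1(3-p)=0$. Thus
$$p=3,\qquad (a_1,a_2,b_1,b_2,c)=a_1\,(1,2,0,-36,-6).$$

This applies also to the structural map $F$ of $\mho_1$. Hence $f_*=f-tF$ has degree at most $2$ for some $t\ne0$. Suppose that $f_*\neq0$. Its symbol satisfies the linear equations (7), so its degree is odd and equals $1$.

The identity $q(tF,f_*)+q(f_*,f)=0$ gives the linearization of (8). For the constants of $\bar f_*$ it says that $b_1=0$ and $a_2=2a_1$. Then (7) with $p=1$ gives $12a_1=0$ and $\bar f_*=0$, a contradiction. So $f=tF$, and A is proved.

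*Step 5: part B.* The semidirect products are excluded by (1). Let $t\ne0$, $w=kD^2$ with $k\ne0$, and $\gamma=h(h-1)$. By Lemma 3 with $i=j=0$, the relations (3) become
$$-2k=t(\gamma-6),\qquad (3-4\gamma)\big(k-2t(\gamma-1)\big)=0 .$$
They have a solution $k\ne0$ exactly when $\gamma=\frac34$ or $\gamma=2$.

*Step 6: part C.* In such an affine algebra put $v=w-D^n$. The tensor $v$ acts by zero in generic $V_h$. The free term in its commutation relations therefore annihilates these modules, and so vanishes. Thus $\mathcal U$ and $v$ generate one of the algebras of part A.

Conversely, in each algebra of part A the assignment $v\mapsto0$ represents $w=v+D^n$ by $D^n$ in every $V_h$.

Commuting $v$ give the relations (4). Their degree is at most $n-1$, and it equals $n-1$ because
$$[w_0,w_1]=-2n\,e^{n-1}w_0+n\,e^{2n-1}.$$
For $n=2$ and $t\ne0$ the degree is $3$. ∎

*Remark.* Parts A and B refute Hypothesis 2 of [1], and its Theorem 2 for $n=2,3$. For $n=2$ the failure can be read off from the relations of the Racah–Wigner algebra printed in [2]. They have $a_2=-\frac43$ and $b_1=3$, contrary to (8). That algebra acts in the Verma modules, but it lacks the PBW property.

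*Remark.* For $\pi_2$ the set $Z$ of $(*)$ has codimension at least $2$, while $\mho_1$ violates the conclusion of Theorem 2B, and hence that of Theorem 2A. The bound $3$ in $(*)$ is therefore sharp.

**Question 1.** Is $\mho_1$ a central quotient of the finite W-algebra of type $F_4$ attached to the nilpotent orbit $B_3$? The spins and degrees of the generators suggest this. It is not proved here, and nothing above depends on it.

## CONCLUSIONS

The tensor operators of spins $n$ and $n+1$, $n\ge2$, cannot be set free by quadratic relations. Whether relations of higher degree can do so remains open. After $\mathfrak{sl}_2$ is adjoined, the operators of each spin $n\ge2$ are set free universally by the affine algebra (4), and for $n\ge3$ by no other affine mho-algebra. This uniqueness comes from a linearization theorem valid for all Lie algebras. Its hypothesis fails at spin $2$, where the exceptional algebra (3) appears.
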